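\documentclass[11pt, reqno]{amsart}
\usepackage{amssymb, amsmath, amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Ric}{Ric}
\newcommand{\Sc}{\mathrm{Sc}^*}
\newcommand{\II}{\mathrm{II}}
\newcommand{\ve}{\varepsilon}

\begin{document}

\title[Nested $\mu$-bubbles]{Nested $\mu$-bubbles and positive scalar curvature on complements in aspherical manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $S$ be a finite disjoint union of incompressible closed aspherical submanifolds of a closed aspherical manifold $M^n$. For $n=3,4$, Chen, Chu and Zhu proved that $M\setminus S$ carries no complete metric with positive scalar curvature, and they described its complete metrics with nonnegative scalar curvature. We give a short proof of both statements. The obstruction comes from one $\mu$-bubble construction, applied three times, and a test function on a circle. A separate argument removes their codimension assumption in dimension five.
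\end{abstract}

\maketitle

\section{Introduction}

A manifold is \emph{aspherical} if its universal cover is contractible. The aspherical conjecture predicts that no closed manifold of this kind has a metric with positive scalar curvature. Gromov and Lawson \cite{GL83} proved it in dimension three. Chodosh and Li \cite{CL24} proved it in dimensions four and five, building on an outline of Schoen and Yau \cite{SY87}, and Gromov \cite{Gro20} settled dimension five independently. A version for maps of non-zero degree is due to Chodosh, Li and Liokumovich \cite{CLL23}, and the recent preprint \cite{OAI26} announces the conjecture in all dimensions.

Open manifolds present a further difficulty, because positive scalar curvature need not be uniformly positive. Obstructions were found for $\mathbb T^n\setminus\mathbb T^k$ in \cite{GL83}, and by Chen, Chu and Zhu \cite{CCZ23} for connected sums with a closed aspherical manifold of dimension $3$, $4$ or $5$. Chen \cite{Che26} has since reduced the latter result to the closed case, by a method of Wang and Zhu \cite{WZ26}.

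Call $(M^n,S)$ an \emph{aspherical pair} if $M$ is a closed connected aspherical manifold and $S\ne\emptyset$ is a finite disjoint union of closed connected embedded aspherical submanifolds of positive codimensions, each of which is incompressible, that is, $\pi_1$-injective.

\begin{question}[Question 1.4 of \cite{CCZ25}]\label{Que: main}
Is there an aspherical pair $(M,S)$ such that $M\setminus S$ has a complete metric with positive scalar curvature?
\end{question}

Our purpose is to give a short proof of the main theorem of \cite{CCZ25}.

\begin{theorem}[Theorem 1.5 of \cite{CCZ25}]\label{Thm: main}
Let $(M^n,S)$ be an aspherical pair with $n=3$ or $4$.
\begin{enumerate}
\item No component of $M\setminus S$ has a complete metric with positive scalar curvature.
\item Suppose that $M\setminus S$ has a complete metric $g$ with nonnegative scalar curvature. Then $g$ is flat and every component of $S$ is a hypersurface. In some finite cover of $M$, every component of the preimage of $M\setminus S$ is a flat cylinder $\mathbb T^{n-1}\times\mathbb R$.
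\end{enumerate}
\end{theorem}

In dimension five, \cite[Theorem 1.6]{CCZ25} reaches these conclusions when $S$ has a component of codimension $1$ or $2$. As a supplement, we remove this assumption and so answer Question \ref{Que: main} for $n=5$.

\begin{theorem}\label{Thm: 5d}
Both parts of Theorem \ref{Thm: main} hold for every aspherical pair of dimension five.
\end{theorem}

The only geometric tool needed for Theorem \ref{Thm: main}(1) is the following form of Gromov's $\mu$-bubble construction \cite{Gro23}. Here $\Sc$ refers to stabilized scalar curvature (Definition \ref{Defn: Sc}), and $B_L(A)$ is the open $L$-neighborhood of $A$.

\begin{proposition}\label{Prop: descent}
Let $V^m$, $2\le m\le 7$, be a complete Riemannian manifold without boundary such that $\Sc(V)\ge\kappa$. For every compact set $A\subset V$ and every $L>0$, there is a compact smooth domain $Q\subset B_L(A)$ that contains $A$ in its interior and satisfies
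\[
\Sc(\partial Q)\ge\kappa-(7/L)^2 .
\]
Here $V$ and $Q$ may be disconnected, and $\partial Q$ may be empty.
\end{proposition}

\begin{remark}
That $S$ is non-empty and has finitely many components is implicit in \cite{CCZ25}. Our proof of Theorem \ref{Thm: main}(1) also works for $S=\emptyset$. It does not quote the closed case or any other obstruction to positive scalar curvature.
\end{remark}

\subsection{Outline of the proof}

\subsubsection{The previous strategy}
To our knowledge, \cite{CCZ25} contains the only earlier proof of Theorem \ref{Thm: main}. It follows the linking and filling scheme of \cite{SY87,CL24}, in the relative form of \cite{CCZ23}. A surface linking a line in the universal cover is found by solving a Plateau problem and taking a $\mu$-bubble in the solution. The pieces of this surface away from $S$ are shown to have bounded diameter, and filling them contradicts the linking. The diameter bound combines an estimate for closed surfaces \cite{Gro20} with an interior estimate \cite[Proposition 1.7]{CCZ25}, which rests on free boundary $\mu$-bubbles and a band estimate from \cite{SWWZ24}. Rigidity is proved by cases, according to the codimension of $S$ and the number of ends.

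\subsubsection{The simplification}
We keep the linking and the filling, and replace all the geometric input by Proposition \ref{Prop: descent}. In dimension four it produces closed submanifolds
\[
V^3\supset\Sigma^2\supset c^1 .
\]
The hypersurface $V$ encloses a large compact set. The surface $\Sigma$ separates, inside $V$, the two halves of the line, so it links the line. It must therefore have a large piece away from $S$, and the curve $c$ separates two distant points of that piece. Then $c$ passes through a region where the scalar curvature has a fixed positive lower bound, and a piecewise linear test function contradicts its stability. No Plateau problem, free boundary problem, band estimate or diameter estimate is needed.

The idea of a separating curve comes from the proof of \cite[Proposition 1.7]{CCZ25}. Iterated $\mu$-bubbles appear in \cite{Gro23}, and a descent that begins with a $\mu$-bubble appears in \cite{Gro20}. The point here is that this one construction suffices for the whole argument.

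For rigidity we use the theorems of Kazdan and Cheeger--Gromoll, as in \cite{CCZ25}, but treat all codimensions at once. Every lifted end contains a half-space, and disjoint half-spaces must face in opposite directions.

\medskip

Section \ref{Sec: descent} proves Proposition \ref{Prop: descent}, and Section \ref{Sec: main} completes the proof of Theorem \ref{Thm: main}. Section \ref{Sec: 5d}, on which nothing else depends, proves Theorem \ref{Thm: 5d} by means of Chen's reduction and a decomposition from \cite{CL24,CLL23}.

\section{Descent by $\mu$-bubbles}\label{Sec: descent}

We use the spectral form of stabilized scalar curvature; see \cite{Per02,Gro24}.

\begin{definition}\label{Defn: Sc}
Let $V$ be a Riemannian manifold with scalar curvature $R_V$, and let $\kappa$ be a smooth function on $V$. We write $\Sc(V)\ge\kappa$ if $R_V-4u^{-1}\Delta_Vu\ge\kappa$ for some smooth function $u>0$.
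\end{definition}

For closed $V$ this is equivalent to
\begin{equation}\label{Eq: spectral}
\int_V4|\nabla\phi|^2+R_V\phi^2\ \ge\ \int_V\kappa\phi^2\qquad\text{for all Lipschitz }\phi .
\end{equation}
Indeed, given \eqref{Eq: spectral}, take $u$ to be a positive first eigenfunction of $-4\Delta+R_V-\kappa$ on each component. For the converse, write $\phi=u\psi$ and use
\begin{equation}\label{Eq: parts}
\int_V|\nabla(u\psi)|^2=\int_Vu^2|\nabla\psi|^2-u\psi^2\Delta_Vu .
\end{equation}

We quote the standard existence theorem for $\mu$-bubbles.

\begin{lemma}[{Proposition 12 of \cite{CL24}; see also \cite{Zhu21}}]\label{Lem: existence}
Let $D^m$, $2\le m\le7$, be a compact Riemannian manifold whose boundary components are divided into two non-empty families $\partial_+$ and $\partial_-$. Let $w>0$ be smooth on $D$, and let $h$ be smooth in the interior, with $h\to\pm\infty$ at $\partial_\pm$. Consider the sets $\Omega$ of finite perimeter that contain a neighborhood of $\partial_+$ and miss a neighborhood of $\partial_-$, and fix a smooth one, $\Omega_0$. Among these sets, the functional
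\[
\int_{\partial^*\Omega\setminus\partial D}w-\int_D(\chi_\Omega-\chi_{\Omega_0})\,hw
\]
has a minimizer with smooth boundary.
\end{lemma}

\begin{proof}[Proof of Proposition \ref{Prop: descent}]
Let $u$ be as in Definition \ref{Defn: Sc}, and put $\ve=7/L$, so that $\ve L/2>\pi$. By smoothing, scaling and shifting $\min\{d(\cdot,A),L\}$, we obtain a smooth function $t$ with regular values $0$ and $\pi$ such that
\[
|\nabla t|\le\ve/2,\qquad t<0\text{ on }A,\qquad t>\pi\text{ outside }B_L(A).
\]
On $\{0<t<\pi\}$ the function $h=\ve\cot t$ satisfies $h^2-2|\nabla h|\ge-\ve^2$.

Apply Lemma \ref{Lem: existence}, with $w=u^2$, to each component of $\{0\le t\le\pi\}$ on which $t$ attains both $0$ and $\pi$. Let $Q$ be the union of the resulting minimizers, the components on which $t<\pi$, and $\{t\le0\}$. This is a compact smooth domain in $B_L(A)$ with $A$ in its interior.

Let $\Sigma=\partial Q$ have outer normal $\nu$, second fundamental form $\II$ and mean curvature $H$, and put $f=2\log u$. The first variation gives $H+f_\nu=h$. The second variation gives, for all $\psi$,
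\[
\int_\Sigma u^2|\nabla\psi|^2\ge\int_\Sigma q\,u^2\psi^2,\qquad
q=|\II|^2+\Ric(\nu,\nu)-\nabla^2f(\nu,\nu)+h_\nu .
\]
We substitute the Gauss equation $2\Ric(\nu,\nu)=R_V-R_\Sigma+H^2-|\II|^2$ and the identity $\nabla^2f(\nu,\nu)=\Delta_Vf-\Delta_\Sigma f-Hf_\nu$. Since $2\Delta f+|\nabla f|^2=4u^{-1}\Delta u$ on both $V$ and $\Sigma$, we get
\begin{align*}
2q&=\Big(R_V-\frac{4\Delta_Vu}{u}\Big)-\Big(R_\Sigma-\frac{4\Delta_\Sigma u}{u}\Big)+|\II|^2+(H+f_\nu)^2+2h_\nu\\
&\ge\kappa-\ve^2-R_\Sigma+\frac{4\Delta_\Sigma u}{u}.
\end{align*}
Insert this in $4\int_\Sigma u^2|\nabla\psi|^2\ge\int_\Sigma2q\,u^2\psi^2$ and apply \eqref{Eq: parts} on $\Sigma$. The result is \eqref{Eq: spectral} on $\Sigma$ for $\phi=u\psi$, with $\kappa-\ve^2$ in place of $\kappa$.
\end{proof}

\section{Proof of Theorem \ref{Thm: main}}\label{Sec: main}

Chains, homology and intersection numbers are taken modulo $2$. Let $(M^n,S)$ be an aspherical pair with $3\le n\le5$. The group $\Gamma=\pi_1(M)$ is infinite and torsion-free, as it is for every closed aspherical manifold of positive dimension. Let $T$ be a closed tubular neighborhood of $S$, and let $\tilde S\subset\tilde T$ be the preimages in the universal cover $\tilde M$. By incompressibility, each component of $\tilde S$ is the universal cover of a component of $S$. Hence the components of $\tilde S$ and of $\tilde T$ are contractible.

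Let $U$ be a component of $M\setminus S$ with a complete metric $g$. Let $X\subset\tilde M$ be a component of its preimage, with the lifted metric and distance $d$. Write $G\subset\Gamma$ for the stabilizer of $X$, and put $W=X\cap\tilde T$ and $\tilde K=\overline{X\setminus W}$. Then:
\begin{itemize}\setlength{\itemsep}{1mm}
\item[(a)] $G$ acts isometrically on $(X,W)$, and $K=\tilde K/G$ is compact;
\item[(b)] $H_j(X,W)=0$ for $j\ge2$;
\item[(c)] there is a curve $\sigma:\mathbb R\to X\setminus W$ with $d(\sigma(t),\sigma(t'))\to\infty$ as $|t-t'|\to\infty$.
\end{itemize}
Property (a) holds because $K=\overline{U\setminus T}$. By excision, $H_j(X,W)$ is a direct summand of $H_j(\tilde M,\tilde T)$, which vanishes for $j\ge 2$ by the exact sequence of the pair. This gives (b).

For (c), observe that $U$ contains a loop that is non-trivial in $\Gamma$. If $S$ contains no hypersurface, this is general position. Otherwise $U$ borders on a hypersurface of $S$, and the square of a non-trivial loop in that hypersurface can be pushed into $U$. Move the loop off $T$ and lift it to a curve $\sigma$ in $X$ with $\sigma(t+1)=\gamma\sigma(t)$. The deck transformation $\gamma$ has infinite order, so (c) follows.

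\subsection{Filling and linking}
The next two lemmas use only (a)--(c) and the completeness of $X$. The first is the usual filling property; compare \cite[Proposition 10]{CL24} and \cite[Lemma 2.8]{CCZ23}.

\begin{lemma}\label{Lem: filling}
For every $r>0$ there is $F(r)>0$ such that every $j$-cycle $z$ of $(X,W)$, $2\le j\le n$, of diameter at most $r$ bounds modulo $W$ in $B_{F(r)}(z)$.
\end{lemma}

\begin{proof}
Triangulate $(X,W)$. We may assume that $z$ meets $\tilde K$. By (a), a translate of $z$ lies in a finite subcomplex $J$ that depends only on $r$. The groups $H_j(J,J\cap W)$ are finite, so by (b) they map to zero in $H_j(J',J'\cap W)$ for some finite subcomplex $J'\supset J$. Take $F(r)$ larger than the diameter of $J'$.
\end{proof}

\begin{lemma}\label{Lem: linking}
For all $L,s>0$ there is a compact hypersurface $Y\subset X$ whose boundary $\Sigma$ satisfies $\Sc(\Sigma)\ge R_g-2(7/L)^2$ and does not bound modulo $W$ in $B_s(\Sigma)$.
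\end{lemma}

\begin{proof}
Cut $\sigma$ at $\sigma(0)$ into two halves $\sigma_\pm$, and put $d_\pm=d(\cdot,\sigma_\pm)$. The set
\[
A=\{d_+\le s+L\}\cap\{d_-\le s+L\}
\]
contains $\sigma(0)$ and is compact by (c). Proposition \ref{Prop: descent}, with $\kappa=R_g$, encloses $A$ in a compact domain with boundary $V$. The curve $\sigma_+$ starts inside this domain and goes to infinity, so $V\cdot\sigma_+=1$.

Now apply Proposition \ref{Prop: descent} in $V$ to enclose $A'=V\cap\{d_+\le s\}$ in a domain $Y$. Then $\Sigma=\partial Y$ satisfies the curvature bound, and $d_+>s$ on $\Sigma$. Since $V$ misses $A$, we have $d_->s+L$ on $A'$, and hence $d_->s$ on $Y$. Therefore $B_s(\Sigma)$ misses $\sigma$, and $Y\cdot\sigma=V\cdot\sigma_+=1$.

Suppose that $\Sigma=\partial\beta$ modulo $W$ for a chain $\beta$ in $B_s(\Sigma)$. Then $Y+\beta$ is a cycle of $(X,W)$ with $(Y+\beta)\cdot\sigma=1$. Since $\sigma$ is proper and misses $W$, this number depends only on the class of the cycle in $H_{n-1}(X,W)$. This contradicts (b).
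\end{proof}

\subsection{Non-existence}

\begin{proof}[Proof of Theorem \ref{Thm: main}(1)]
Suppose that $R_g>0$ on $U$. If $n=3$ we pass to $(M\times\mathbb S^1,S\times\mathbb S^1)$, so we may assume $n=4$. By (a) and completeness,
\[
\underline R(r)=\inf\{R_g(x):d(x,\tilde K)\le r\}
\]
is positive for every $r$. Choose first $\ell>0$ and then $L>0$ so that
\begin{equation}\label{Eq: constants}
8/\ell<\underline R(2),\qquad 3(7/L)^2\le\tfrac12\underline R(\ell+2).
\end{equation}

Let $\Sigma$ be the closed surface given by Lemma \ref{Lem: linking} with $s=F(L)$. Triangulate it by triangles of diameter less than $1$, and consider the union of the closed triangles that meet $\tilde K$. The components of this union are cycles of $(X,W)$, and their sum is $\Sigma$ modulo $W$. If they all had diameter at most $L$, Lemma \ref{Lem: filling} would fill $\Sigma$ modulo $W$ in $B_s(\Sigma)$. So some component $Z$ contains points $x,y$ with $d(x,y)>L$.

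Apply Proposition \ref{Prop: descent} in $\Sigma$ to the set $\{x\}$. The resulting domain contains $x$ but not $y$, so its boundary meets $Z$. We obtain a circle $c$ through a point $p$ such that
\[
d(p,\tilde K)\le1,\qquad \Sc(c)\ge R_g-3(7/L)^2 .
\]
Let $\tau$ be the distance from $p$ along $c$. Define $\phi$ to be $1$ for $\tau\le1$, to be $0$ for $\tau\ge\ell+1$, and to be linear in $\tau$ in between. Its support lies within distance $\ell+2$ of $\tilde K$, so \eqref{Eq: spectral} and \eqref{Eq: constants} give
\[
\frac12\int_cR_g\phi^2\ \le\ 4\int_c|\nabla\phi|^2\ \le\ \frac8\ell\ <\ \underline R(2).
\]
If $c$ has length at most $2$, then $\phi\equiv1$ and the first inequality fails. Otherwise $\phi=1$ and $R_g\ge\underline R(2)$ on an arc of length $2$, so the left side is at least $\underline R(2)$. Both cases are contradictory.
\end{proof}

\subsection{Rigidity}
We use three classical theorems.
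\begin{itemize}\setlength{\itemsep}{1mm}
\item (Kazdan \cite{Kaz82}) If a complete connected manifold of dimension at least $3$ has $R\ge0$ and is not Ricci-flat, then it has a complete metric with $R>0$.
\item (Cheeger--Gromoll \cite{CG71}) Let a complete connected manifold have $\Ric\ge0$. If it has at least two ends, it is isometric to $N\times\mathbb R$ with $N$ closed. If it is closed, its universal cover is the Riemannian product of a Euclidean space and a closed manifold.
\item (Bieberbach) In a discrete cocompact group of Euclidean isometries, the translations form a lattice of finite index.
\end{itemize}

\begin{proof}[Proof of Theorem \ref{Thm: main}(2)]
By part (1) and Kazdan's theorem, $g$ is Ricci-flat. Call the components of $\tilde M\setminus\tilde S$ \emph{chambers} and those of $\tilde T\setminus\tilde S$ \emph{collars}. A component of $\tilde S$ of codimension at least $2$ has one collar. A component of codimension $1$ separates the simply connected manifold $\tilde M$, so it has two collars, lying in different chambers.

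Let $C$ be any component of $\tilde S$, with tubular neighborhood $T_C\subset\tilde T$. Let $E$ be a collar of $C$, let $X$ be the chamber containing $E$, and let $P\subset\Gamma$ be the stabilizer of $E$. Then $P$ has index at most $2$ in the stabilizer of $C$, so $C/P$ is a closed manifold. The inclusions $C/P\subset T_C/P\subset\tilde M/P$ are homotopy equivalences.

\medskip
\noindent{\bf Step 1.} $E$ contains a half-space.

The set $E/P$ is a neighborhood of an end of $X/P$ and has compact boundary. The closure of its complement in $X/P$ is non-compact, since otherwise it would represent a non-zero class in $H_n(\tilde M/P,T_C/P)=0$. So $X/P$ has at least two ends, and it splits as $N\times\mathbb R$ with $N$ closed and $N\times[0,\infty)\subset E/P$. Lifting, we get
\[
X=\hat N\times\mathbb R,\qquad E\supset\{b_E\ge0\},
\]
where $P$ acts on the first factor only and $b_E$ is the coordinate on the second.

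\medskip
\noindent{\bf Step 2.} $X$ contains exactly two collars.

Let $E'\ne E$ be a collar in $X$. The unit vector fields $\nabla b_E$ and $\nabla b_{E'}$ are parallel. Unless they are opposite, both $b_E$ and $b_{E'}$ tend to $+\infty$ along the flow of their sum, which contradicts $E\cap E'=\emptyset$. Three unit vectors cannot be pairwise opposite, so $X$ has at most two collars. If $E$ were the only one, then $P=G$ and $\overline{X\setminus E}/P=K$ would be compact, contrary to Step 1. So there are exactly two collars $E,E'$, and consequently both have stabilizer $P$.

\medskip
\noindent{\bf Step 3.} $C$ is a hypersurface and $X$ is flat.

Let $C'$ be the component of $\tilde S$ with collar $E'$. The closed manifolds $C/P$ and $C'/P$ are both homotopy equivalent to $\tilde M/P$. Hence $\dim C=\dim C'$, and $\tilde M/P$ is non-compact. If this dimension were less than $n-1$, then $X\cup C\cup C'$ would be open and closed, hence equal to $\tilde M$. Then $P$ would have index at most $2$ in $\Gamma$, and $\tilde M/P$ would be compact. So $C$ is a hypersurface.

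It follows that $E\cong C\times(0,1]$ is contractible, and so is its retract $\hat N\times\{0\}$. Thus $\hat N$ is the universal cover of the closed Ricci-flat manifold $N$, and it is Euclidean by the Cheeger--Gromoll theorem. Therefore $X=\mathbb R^{n-1}\times\mathbb R$, with $P$ acting cocompactly on the first factor.

\medskip
\noindent{\bf Step 4.} Construction of the finite cover.

Form the connected graph whose vertices are the chambers and whose edges are the components of $\tilde S$. Every vertex has valence two and every edge separates, so the graph is a line. Collars correspond to half-edges, and an automorphism of a line that fixes a half-edge is trivial. Hence $P$ is the kernel of the action of $\Gamma$ on this line, and it is the same for all collars. There are finitely many orbits of edges, so some $\gamma\in\Gamma$ acts as a non-trivial shift, and $P\langle\gamma\rangle$ has finite index in $\Gamma$.

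Let $\Lambda\subset P$ be the lattice of elements that act on $X$ by translations. It consists exactly of the elements whose centralizer in $P$ has finite index, so it is independent of $X$ and normal in $\Gamma$. Then $\Gamma'=\Lambda\langle\gamma\rangle$ has finite index in $\Gamma$, and each chamber has stabilizer $\Lambda$ in $\Gamma'$. In $\tilde M/\Gamma'$, the components of the preimage of $M\setminus S$ are therefore the cylinders $X/\Lambda=\mathbb T^{n-1}\times\mathbb R$.
\end{proof}

\section{Proof of Theorem \ref{Thm: 5d}}\label{Sec: 5d}

The following reduction is due to Chen \cite[Proposition 1.11]{Che26}, who follows Wang and Zhu \cite{WZ26}. They construct a calibration starting from a coarea inequality. We include a proof that uses the inequality directly.

\begin{lemma}\label{Lem: double}
Let $(U^n,g)$, $3\le n\le7$, be complete, connected and non-compact, with $R_g>0$. Every compact connected set $K\subset U$ lies in the interior of a compact connected smooth domain $\Omega$ whose double has a metric with positive scalar curvature.
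\end{lemma}

\begin{proof}
Choose a smooth proper function $\rho$, bounded below, with $|\nabla\rho|\le1$, with $\rho<-1$ on $K$, and with $-1$ a regular value. Fix a smooth function $\chi\ge0$ equal to $0$ on $(-\infty,0]$ and to $1$ on $[1,\infty)$. For a large regular value $b$, put $k=2\chi(\rho)/(b-\rho)$ on $\{\rho<b\}$. Then $2|\nabla k|\le k^2$ where $\rho\ge1$, and $|\nabla k|=O(1/b)$ on the compact set $\{\rho\le1\}$. So we may fix $b$ with
\[
R_g+k^2-2|\nabla k|>0 .
\]
Reset $k$ to zero on the components of $\{-1\le\rho\le b\}$ that do not reach $\{\rho=b\}$. Let $h=h_0-k$, where $h_0\ge0$ is smooth on $\{\rho>-1\}$, vanishes for $\rho\ge0$, and tends to $+\infty$ as $\rho\to-1$. As in Section \ref{Sec: descent}, Lemma \ref{Lem: existence} with $w=1$ gives a compact domain $\Omega$ with $\{\rho\le-1\}\subset\Omega\subset\{\rho<b\}$ and with $H=h\ge-k$ on $\partial\Omega$.

For $\phi\in C^\infty(\Omega)$, put $\psi=k\phi^2$. Comparing $\Omega$ with $\Omega\setminus\{\psi>t\}$ gives, for almost every $t>0$,
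\[
|\partial\Omega\cap\{\psi>t\}|+\int_{\{\psi>t\}}k\ \le\ |\{\psi=t\}| ,
\]
where $|\cdot|$ denotes area. Integrating in $t$, we get
\[
\int_{\partial\Omega}k\phi^2+\int_\Omega k^2\phi^2\le\int_\Omega|\nabla(k\phi^2)|\le\int_\Omega\big(|\nabla k|+\tfrac12k^2\big)\phi^2+2|\nabla\phi|^2 ,
\]
and therefore
\[
\int_\Omega\big(4|\nabla\phi|^2+R_g\phi^2\big)+2\int_{\partial\Omega}H\phi^2\ge\int_\Omega\big(R_g+k^2-2|\nabla k|\big)\phi^2 .
\]
Keep only the component of $\Omega$ containing $K$. By the trace inequality, the form on the left stays positive definite when $4$ is increased to $a=4(n-1)/(n-2)$ and $H$ is replaced by $H-\delta$ for a small $\delta>0$. Its first eigenfunction $v>0$ satisfies $-a\Delta v+R_gv>0$ in $\Omega$ and $av_\nu+2Hv>0$ on $\partial\Omega$. So $v^{4/(n-2)}g$ has positive scalar curvature and strictly mean convex boundary. The double of such a manifold has a metric with positive scalar curvature \cite[Theorem 5.7]{GL80}.
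\end{proof}

We also quote the slice-and-dice decomposition of Chodosh and Li.

\begin{lemma}[Theorem 5(2) of \cite{CLL23}]\label{Lem: dice}
There is a constant $L_0$ with the following property. Let $\Sigma^3$ be a closed embedded submanifold, null-homologous over $\mathbb Z$, in a Riemannian cover of a closed $5$-manifold with $R\ge1$. Then $\Sigma$ is homologous in $B_{L_0}(\Sigma)$ to a closed $3$-manifold that is cut into blocks $D_j$ of diameter at most $L_0$. The boundary of $D_j$ is a sum of $2$-cycles $z_{jl}$ in $D_j$. These cycles can be partitioned into families, each of which has sum zero and has union of diameter at most $L_0$.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{Thm: 5d}]
The deduction of part (2) from part (1) in Section \ref{Sec: main} is valid for $n=5$, so only part (1) needs proof. We may assume that $M$ is orientable. In the notation of Section \ref{Sec: main}, suppose that $R_g>0$ on $U$. Take $\Omega\supset K$ from Lemma \ref{Lem: double}, and give its double a metric with $R\ge1$.

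The preimage $\tilde\Omega\subset X$ of $\Omega$ is connected, because $K$ is a deformation retract of $U$. Its double $X'$ covers the double of $\Omega$ with deck group $G$. Regard $\tilde K$ and $\sigma$ as lying in the first half of $X'$, and put $W'=\overline{X'\setminus\tilde K}$. Excision gives $H_*(X',W')=H_*(X,W)$. So $(X',W')$, with the lifted metric, satisfies (a)--(c), and Lemmas \ref{Lem: filling} and \ref{Lem: linking} apply to it. Set
\[
L_1=L_0+2F(L_0),\qquad s=L_0+F(L_0)+F(L_1).
\]

Take $\Sigma=\partial Y$ from Lemma \ref{Lem: linking}, with this $s$ and any $L$. By construction $Y$ is two-sided, hence orientable, so Lemma \ref{Lem: dice} applies. Use Lemma \ref{Lem: filling} to fill each $z_{jl}$ modulo $W'$ by a chain $e_{jl}$. Modulo $2$ we have
\[
\sum_jD_j=\sum_j\Big(D_j+\sum_le_{jl}\Big)+\sum_{\text{families }I}\Big(\sum_{(j,l)\in I}e_{jl}\Big).
\]
Each expression in parentheses is a $3$-cycle of $(X',W')$ of diameter at most $L_1$, and it lies in $B_{L_0+F(L_0)}(\Sigma)$. Filling these cycles by Lemma \ref{Lem: filling} shows that $\Sigma$ bounds modulo $W'$ in $B_s(\Sigma)$. This contradicts the choice of $\Sigma$.
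\end{proof}

\end{document}
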